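\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bP}{\mathbf P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calF}{\mathcal F}
\newcommand{\SOt}{\widetilde{SO}{}^+}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Kodaira dimension of moduli of hyperk\"ahler varieties of generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli spaces of polarized hyperk\"ahler $2n$-folds of generalized Kummer type are of general type once the degree $2d$ exceeds an explicit bound. The bound depends on the divisibility of the polarization but not on $n$. For fourfolds with a split polarization we obtain general type for all $d\ge35$, and nonnegative Kodaira dimension for all $d\ge4$ other than $d=6$.
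\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the birational geometry of the moduli spaces of polarized hyperk\"ahler manifolds of $\Kum_n$-type. These are the deformations of the $2n$-dimensional generalized Kummer variety of an abelian surface, where $n\ge2$. Their moduli spaces are quasi-projective fourfolds, and there are infinitely many for each $n$. We determine the Kodaira dimension of all of them outside an explicit range of small degrees.

\subsection{Statement of main theorem}
A primitive ample class $H$ on a manifold $V$ of $\Kum_n$-type has two numerical invariants with respect to the Beauville--Bogomolov form. Its \emph{degree} is $2d=(H,H)$. Its \emph{divisibility} $\gamma$ is the positive generator of the ideal $(H,H^2(V,\bZ))$, and is a divisor of $2n+2$. The polarization is \emph{split} if $\gamma=1$. Let $\calM^\gamma_{n,2d}$ be the moduli space of such pairs $(V,H)$. The Kodaira dimension and the geometric genus $p_g$ of a variety always refer to a smooth projective model.

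\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $\calM$ be an irreducible component of $\calM^\gamma_{n,2d}$.
\begin{enumerate}
\item Suppose that $\gamma\le2$. Then $\calM$ is of general type for $d\ge2443$, and $p_g(\calM)>0$ for $d\ge139$.
\item Suppose that $\gamma\ge3$. Then $\calM$ is of general type for $d>237\gamma^2$, and $p_g(\calM)>0$ for $d>15\gamma^2$.
\end{enumerate}
\end{theorem}

Thus, in each dimension, only finitely many of these moduli spaces fail to be of general type. For split fourfolds we can go much lower.

\begin{theorem}\label{thm:four}
Let $\calM$ be an irreducible component of $\calM^1_{2,2d}$. If $d\ge35$, then the canonical map of $\calM$ is generically finite, so $\calM$ is of general type. If $d\ge4$ and $d\ne6$, then $p_g(\calM)>0$.
\end{theorem}

We do not expect the bounds to be optimal, and we do not determine the Kodaira dimension below them.

The proofs take place on an orthogonal modular fourfold attached to a positive definite binary quadratic form $Q$. A suitable expression of $Q$ as a sum of eight squares of linear forms gives a product of eight theta functions. This product lifts to a cusp form of weight $4$, hence to a canonical form. We choose the squares so that ratios of these canonical forms have prescribed zeros along a modular surface of level divisible by $17$. That surface is of general type, and lower semicontinuity of plurigenera then forces the fourfold to be of general type.

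\subsection{Relationship to earlier work}
Gritsenko, Hulek, and Sankaran proved general type in large degree for moduli of K3 surfaces~\cite{GHS07}, and for split polarized manifolds of $K3^{[2]}$-type and of O'Grady's ten-dimensional type~\cite{GHS10,GHS11}. Barros, Beri, Brakkee, and Flapan~\cite{BBBF} extended this to $K3^{[n]}$-type and to other divisibilities. These results rest on the low-weight cusp form trick and on toroidal compactifications with canonical singularities, which \cite{GHS07} provides in dimension at least $9$. Ma's finiteness theorem~\cite{Ma} likewise concerns high dimensions. Neither applies to our fourfolds.

For Kummer type, the closest result known to us is due to Dawes~\cite{Daw}. He treats $n=2$ and $\gamma=1$, for large $d$ such that $d$ is prime or $2d$ is squarefree, and obtains general type subject to the existence of certain cusp forms of low weight. Our theorems are unconditional and impose no arithmetic condition on $d$. In the opposite direction, Barros, Beri, Flapan, and Williams~\cite{BBFW} proved that a number of these spaces of small degree are uniruled.

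Several of our tools have been used on related problems. The construction of canonical forms by lifting Jacobi forms is Gritsenko's~\cite{Gri94,Gri95}. Theta blocks were introduced by Gritsenko, Skoruppa, and Zagier~\cite{GSZ}. The use of Halter-Koch's theorems on three squares to build lattice embeddings, with a shift of parameters to avoid a hypothetical exception, appears in~\cite{TVA,Pet}.

\subsection{Overview}
In \S\ref{s:basics} we describe the modular fourfolds and their canonical forms. In \S\ref{s:general} we prove a criterion for general type that requires no analysis of singularities, and translate it into a condition on sums of squares. We verify the condition in \S\S\ref{ss:three}--\ref{ss:special}. Theorem~\ref{thm:four} is proved by a separate argument in \S\ref{ss:four}.

\section{Basic notions and definitions}\label{s:basics}

\subsection{Lattices}
Let $U$ be the hyperbolic plane. For an even lattice $L$ we write $D(L)=L^\vee/L$. If $L$ has signature $(2,m)$, let $\Omega_L$ be one component of
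\[
\{[Z]\in\bP(L\otimes\bC):(Z,Z)=0,\ (Z,\overline Z)>0\},
\]
and let $O^+(L)$ be its stabilizer in $O(L)$. The subgroup $SO^+(L)$ consists of the elements of determinant $1$. Those which also act trivially on $D(L)$ form $\SOt(L)$.

\subsection{Moduli and periods}\label{ss:periods}
Put $t=n+1\ge3$. The Beauville--Bogomolov lattice of $\Kum_n$-type is $\Lambda=v^\perp\subset U^{\oplus4}$, where $v$ is primitive and $v^2=2t$. By Markman and Mongardi~\cite{Mar23,Mon}, its monodromy group consists of the orientation-preserving isometries $g$ which act on $D(\Lambda)$ as multiplication by $\det g$.

Fix a component $\calM$ of $\calM^\gamma_{n,2d}$, with polarization class $h\in\Lambda$, and put $L=h^\perp_\Lambda$. By the Torelli theorem~\cite[Theorem 8.4]{Mar11}, $\calM$ is a Zariski open subset of the quotient of $\Omega_L$ by the group of monodromy operators fixing $h$.

Let $T\subset U^{\oplus4}$ be the saturation of $\bZ v\oplus\bZ h$. Its projection to $\bQ h$ is $\Lambda^\vee\cap\bQ h=\bZ h/\gamma$. As $h$ is primitive, it follows that
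\[
T=\bZ v\oplus\bZ u,\qquad u=\frac{h+av}{\gamma},\qquad \gcd(a,\gamma)=1,\qquad -\frac\gamma2<a\le\frac\gamma2 .
\]
Write $z=xv+yh$ for elements of $T\otimes\bC$, and put $Y=\gamma y$. Then $Y$ generates the integral linear forms on $T$ that vanish on $v$, and
\begin{equation}\label{eq:Q}
Q(z):=(z,z)=2tx^2+2dy^2=2tx^2+\delta Y^2,\qquad \delta=2d/\gamma^2.
\end{equation}
We use the bilinear form to regard linear forms $\ell\in T^\vee$ as vectors of $T\otimes\bQ$, so that $Q(\ell)$ is defined.

The reflection $\rho\colon(x,y)\mapsto(-x,y)$ preserves $T$ exactly when $\gamma\le2$. If $\gamma=2$, then $t+d\equiv0\bmod4$, and a linear form with integer coefficients in $x,y$ lies in $T^\vee$ exactly when its two coefficients have the same parity.

A primitive embedding of $T$ in $U^{\oplus4}$ is unique up to isometry~\cite[Theorem 1.14.4]{Nik}. We may therefore identify $L=T^\perp$ with $U\oplus U\oplus T(-1)$ in such a way that the gluing map $D(T)\to D(L)$ is the identity of $T^\vee/T$. Extend $\rho$ by the identity on $U\oplus U$, and define
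\[
\Gamma=\begin{cases}\langle\SOt(L),\rho\rangle&\text{if }\gamma\le2,\\ \SOt(L)&\text{if }\gamma\ge3,\end{cases}
\qquad\qquad \calF=\Gamma\backslash\Omega_L .
\]

\begin{lemma}\label{lem:cover}
There is a dominant, generically finite morphism $\calM\to\calF$.
\end{lemma}
\begin{proof}
Let $g$ be a monodromy operator fixing $h$. It extends to $U^{\oplus4}$ by $v\mapsto(\det g)v$. If $\det g=1$, the extension is trivial on $T$, so $g|_L\in\SOt(L)$. Otherwise it acts on $T$ as $\rho$. Then $\gamma\le2$, and $g|_L$ has the same determinant and the same action on $D(L)$ as $\rho$. In both cases $g|_L\in\Gamma$.
\end{proof}

It therefore suffices to prove both theorems with $\calF$ in place of $\calM$.

\subsection{Modular forms and theta blocks}
Let $e_1,f_1$ and $e_2,f_2$ be the standard bases of the two copies of $U$ in $L$. We use coordinates $(\tau,z,\omega)$ on $\Omega_L$ given by
\begin{equation}\label{eq:tube}
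Z=f_1+\tau e_2+\omega f_2+z+\bigl(\tfrac12Q(z)-\tau\omega\bigr)e_1,
\end{equation}
and we put $q=e^{2\pi i\tau}$ and $s=e^{2\pi i\omega}$.

Let $\varphi(\tau,z)$ be a Jacobi cusp form of weight $4$ and lattice index $T$. Its \emph{Gritsenko lift} is
\begin{equation}\label{eq:lift}
F_\varphi=\sum_{m\ge1}\varphi_ms^m,\qquad
\varphi_m(\tau,z)=\frac1m\sum_{jk=m}\ \sum_{b\bmod k}j^4\,\varphi\Bigl(\frac{j\tau+b}k,\,jz\Bigr).
\end{equation}
It is a cusp form of weight $4$ with trivial character for $\SOt(L)$; see~\cite[Theorem 3.1]{Gri95}, and~\cite[Theorem 14.3]{Bor} for the expansions at all cusps.

We call $\varphi$ \emph{admissible} if it is nonzero and, when $\gamma\le2$, satisfies $\varphi(\tau,\rho z)=-\varphi(\tau,z)$. In that case $F_\varphi$ is a cusp form for $\Gamma$ with character $\det$. By Freitag's criterion (see~\cite{GHS13}), $F_\varphi\,d\tau\wedge dx\wedge dy\wedge d\omega$ then extends to a nonzero holomorphic $4$-form on every smooth projective model of $\calF$.

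Our Jacobi forms are built from the odd theta function
\[
\vt(w)=\vt(\tau,w)=\sum_{r\text{ odd}}(-1)^{(r-1)/2}q^{r^2/8}e^{\pi irw},
\]
whose zeros are simple and lie at $w\in\bZ+\bZ\tau$. By a \emph{block} we mean a product
\[
\varphi=\prod_{i=1}^8\vt(\ell_i(z)),\qquad \ell_i\in T^\vee\smallsetminus\{0\},\qquad \ell_1^2+\dots+\ell_8^2=Q .
\]
We call the $\ell_i$ its \emph{factors}. Since $\ell_i^2\le Q$, each satisfies $Q(\ell_i)\le1$. A factor is \emph{pure} if it is a multiple of $Y$, and \emph{mixed} otherwise.

\begin{lemma}\label{lem:cusp}
A block is a Jacobi form of weight $4$ and index $T$. It is a cusp form if there is no $z\in T\otimes\bQ$ at which all eight factors are odd integers. This holds in each of the following cases:
\begin{enumerate}
\item the factors include an odd and an even multiple of $Y$;
\item the factors include $2cx$ and $a_1x\pm b_1y$, with $c,a_1,b_1\in\bZ$ and $a_1$ odd.
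\end{enumerate}
\end{lemma}
\begin{proof}
The function $\vt$ has weight $1/2$ and the multiplier of $\eta^3$, where $\eta$ is Dedekind's function. As $Q$ is even, a block transforms with trivial character.

Its Fourier expansion is a signed sum of terms $q^me^{2\pi i\ell(z)}$ with $m=\sum r_i^2/8$, $\ell=\sum r_i\ell_i/2$, and all $r_i$ odd. The map $(\ell_i)_i$ embeds $T$ isometrically in $\bZ^8$, and $2\ell$ is the orthogonal projection of $(r_i)_i$ to $T\otimes\bQ$. Hence $2m\ge Q(\ell)$, with equality only if $(r_i)_i\in T\otimes\bQ$. This proves the first two assertions.

Case (1) is clear. In case (2), if $a_1x\pm b_1y$ are both odd, then $x$ is a $2$-adic integer, so $2cx$ is not odd.
\end{proof}

\subsection{Sums of squares}
Besides the three-square theorem of Gauss, we use the following results.

\begin{theorem}\label{thm:squares}\leavevmode
\begin{enumerate}
\item \textup{(Mordell~\cite{Mor})} A positive definite binary quadratic form with integral Gram matrix is a sum of five squares of integral linear forms, some of which may be zero.
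\item \textup{(Dubouis; see~\cite[Chapter 6]{Gro})} Every odd integer greater than $41$ is a sum of four nonzero squares. Every integer greater than $18$, other than $33$, is a sum of five nonzero squares.
\item \textup{(Halter-Koch~\cite{HK})} Every integer $R>130$ with $R\not\equiv0,4,7\bmod8$ is a sum of three nonzero squares, with at most one exception $R_*$.
\item \textup{(Halter-Koch~\cite{HK})} Every positive integer $R\equiv1,2\bmod4$ outside
\[
E=\{1,2,6,9,18,22,33,57,102,177\}
\]
is a sum of three distinct squares, zero being allowed, with at most one exception.
\end{enumerate}
The exceptions in \textup{(3)} and \textup{(4)}, if they exist, exceed $10^6$.
\end{theorem}

\section{Constructing canonical forms: generalities}\label{s:general}

\subsection{Zeros of ratios of canonical forms}
Let $V\to C$ be a surjective morphism with connected fibres from a smooth projective variety to a smooth curve. Takayama~\cite{Tak} proved that the sum of the $m$th plurigenera of the components of any fibre is at most the $m$th plurigenus of a general fibre. After resolving indeterminacy and taking the Stein factorization, this gives the following statement.

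\begin{quote}
$(*)$ If a rational function on a variety has a zero or pole along a prime divisor of general type on some normal model, then the components of its general fibre are of general type.
\end{quote}

\begin{lemma}\label{lem:fibration}
Let $V$ be a normal fourfold, $D\subset V$ a prime divisor, and $S$ a prime divisor of general type on the normalization of $D$. Let $g_1,g_2$ be nonzero elements of the field generated by ratios of holomorphic $4$-forms on a smooth projective model of $V$. Suppose that
\[
\operatorname{ord}_D(g_1)\ne0,\qquad \operatorname{ord}_D(g_2)=0,\qquad \operatorname{ord}_S(g_2|_D)\ne0 .
\]
Then $V$ is of general type.
\end{lemma}
\begin{proof}
Pass to a smooth projective model on which $D$ is smooth and $g_1,g_2$ are morphisms to $\bP^1$. Let $W$ be a component of a general fibre of $g_2$. Since $g_2|_D$ is nonconstant, $D$ meets $W$. By $(*)$ applied to $g_2|_D$, the components of $D\cap W$ are of general type. The function $g_1|_W$ has a zero or pole along them. A second application of $(*)$ shows that the components of a general fibre of $(g_1,g_2)$ are surfaces of general type.

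The functions $g_1,g_2$ are constant on the general fibres of the Iitaka fibration of $V$, which have Kodaira dimension zero. A surface of general type is not covered by positive-dimensional subvarieties of Kodaira dimension zero. So the Iitaka fibres are points.
\end{proof}

\subsection{A modular surface of general type}
For the rest of this section assume $\delta>4$. By~\eqref{eq:Q}, every nonzero $z\in T$ then has $Q(z)>4$.

\begin{proposition}\label{prop:surface}
Let $z_0\in T\otimes\bQ$ have order $M$ modulo $T$, with $17\mid M$. Suppose that two linearly independent forms $\ell\in T^\vee$ satisfy $Q(\ell)\le1$ and $\ell(z_0)\in\bZ$. Then the image in $\calF$ of the surface $\{z=z_0\}\cong\bH\times\bH$ is of general type.
\end{proposition}
\begin{proof}
Define an isometric embedding $\iota\colon T(-1)\otimes\bQ\to L\otimes\bQ$ by $\iota(\lambda)=\lambda+\lambda(z_0)e_1$. By~\eqref{eq:tube}, the surface $\{z=z_0\}$ is the locus orthogonal to the image of $\iota$. It is therefore the domain $\Omega_N$ of the primitive sublattice
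\[
N=\bZ e_2\oplus\bZ f_2\oplus\bZ e_1\oplus\bZ M(f_1+z_0).
\]
Its image is birational to its quotient by the stabilizer $\Gamma_N$ of $N$ in $\Gamma$. The overlattice $N_0=N+\bZ e_1/M$ is even and unimodular, so $N_0\cong U\oplus U$.

\smallskip
\emph{Step 1: the stabilizer.} Let $g\in\Gamma_N$, and choose $\varepsilon\in\{1,\rho\}$ with $g\in\varepsilon\,\SOt(L)$. Then $g\lambda-\varepsilon\lambda\in L$ for all $\lambda\in L^\vee$. Write $g\circ\iota=\iota\circ\varepsilon'$ with $\varepsilon'\in O(T\otimes\bQ)$.

For each of the two given forms $\ell$ we have $\iota(\ell)\in L^\vee$. Taking components in $T\otimes\bQ$ gives $\varepsilon'\ell-\varepsilon\ell\in T$. This vector has $Q\le4$, so it is zero. Hence $\varepsilon'=\varepsilon$. Since $\det g=\det\varepsilon$, we obtain $\det(g|_N)=1$.

For any $\lambda\in T^\vee$ we have $\lambda=\iota(\lambda)-\lambda(z_0)e_1$, and thus
\[
g\lambda-\varepsilon\lambda=(\varepsilon\lambda)(z_0)\,e_1-\lambda(z_0)\,ge_1\in N .
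\]
Choose $\lambda$ with $\lambda(z_0)\equiv1/M\bmod\bZ$. The formula shows that $g$ preserves $N_0$, and that it acts trivially on $N_0/N\cong\bZ/M$ when $\varepsilon=1$. In all cases $g^2$ acts trivially on $N_0/N$, so $g$ acts by $\pm1$ on its quotient $\bZ/17$. The map $N_0\to\bZ/17$ is the pairing with a nonzero $w\in N_0/17N_0$. We conclude that $\Gamma_N$ acts through the stabilizer of $\pm w$ in $SO^+(N_0)$.

\smallskip
\emph{Step 2: the quotient.} Identify $N_0$ with the integral $2\times2$ matrices, with square $2\det$. Then $SO^+(N_0)$ is the image of $SL_2(\bZ)\times SL_2(\bZ)$ acting by $A\mapsto g_1Ag_2^{-1}$. The element $(-1,1)$ acts trivially on $\bH\times\bH$ and sends $w$ to $-w$. So our surface dominates the quotient $S_w$ of $\bH\times\bH$ by
\[
\{(g_1,g_2):g_1wg_2^{-1}\equiv w\bmod17\},
\]
and it suffices to show that $S_w$ is of general type.

If $w$ is invertible, then $S_w$ is a modular diagonal quotient surface of level $17$. Kani and Schanz~\cite{KS} proved that all such surfaces of level at least $13$ are of general type.

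If $w$ has rank one, we may take $w=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $S_w$ is birational to the quotient of $X_1(17)\times X_1(17)$ by the antidiagonal action of $(\bZ/17)^\times/\pm1$. This quotient is a finite cover of $X_0(17)\times X_0(17)$, which is an abelian surface because $X_0(17)$ has genus $1$. As $X_1(17)$ has genus $5$, the map $X_1(17)\to X_0(17)$ is ramified. So the cover of surfaces is ramified along the whole preimage of a fibre of each projection.

On a resolution, the ramification divisor is a canonical divisor, and it also contains every exceptional curve. Its support thus contains the full preimage of an ample divisor. Hence it is big.
\end{proof}

\subsection{The criterion}
Fix $z_0\in T\otimes\bQ$ with $Y(z_0)=1/17$. For admissible $\varphi$, define $\nu_{z_0}(\varphi)=(i,j)$ as follows. The integer $i$ is the order of $F_\varphi$ along $\{Y=1/17\}$. The integer $j$ is the order along $\{z=z_0\}$ of the restriction of $F_\varphi/(Y-1/17)^i$ to that hypersurface.

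\begin{proposition}\label{prop:criterion}
Suppose that $z_0$ satisfies the hypothesis of Proposition~\ref{prop:surface}, and that the points $\nu_{z_0}(\varphi)\in\bZ^2$, for $\varphi$ admissible, do not lie on a line. Then $\calF$ is of general type.
\end{proposition}
\begin{proof}
Let $D\subset\calF$ be the image of $\{Y=1/17\}$, and let $S$ be the image of $\{z=z_0\}$ in the normalization of $D$. Then $S$ is finite over the surface of Proposition~\ref{prop:surface}, so it is of general type.

The differences of the points $\nu_{z_0}(\varphi)$ generate a subgroup of finite index in $\bZ^2$. Hence there are Laurent monomials $g_1,g_2$ in the ratios $F_\varphi/F_{\varphi'}$ whose orders on $\Omega_L$ are $(i,0)$ and $(0,j)$, with $ij\ne0$. Orders on $\Omega_L$ are positive multiples of the corresponding orders along $D$ and $S$. So Lemma~\ref{lem:fibration} applies.
\end{proof}

These orders can be read off from the Jacobi form.

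\begin{lemma}\label{lem:orders}
Let $\varphi=\psi\prod_{i=1}^r\vt(\ell_i(z))$ be admissible, where $\psi$ is holomorphic and $\ell_i(z_0)\in\bZ$ for all $i$. Then $F_\varphi$ is divisible by $\prod_i\ell_i(z-z_0)$. If $\psi(\tau,z_0)$ is not identically zero, then the quotient is not identically zero on $\{z=z_0\}$.
\end{lemma}
\begin{proof}
For every integer $j$, the function $\vt(j\ell_i(z))$ vanishes where $\ell_i(z-z_0)=0$. So every term of~\eqref{eq:lift} is divisible by the product. The last assertion follows from the coefficient $\varphi_1=\varphi$ of $s$, since the zeros of $\vt$ are simple.
\end{proof}

For a block $\varphi$, let $o(\varphi)$ be the number of factors that are integer multiples of $17Y$. Parametrize the line $Y=1/17$ by $z=\xi v+u/17$, and define a divisor on $\bC/\bZ$ by
\[
Z(\varphi)=\sum_{\ell_i\text{ mixed}}\bigl\{\xi:\ \ell_i(v)\xi+\ell_i(u)/17\in\bZ\bigr\}.
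\]

\begin{cor}\label{cor:criterion}
Suppose that, on some set of admissible blocks, $o(\varphi)$ is not constant and $Z(\varphi)$ is not an affine function of $o(\varphi)$. Then $\calF$ is of general type.
\end{cor}
\begin{proof}
There is a point $\xi$, necessarily rational, at which the multiplicity of $Z(\varphi)$ is not an affine function of $o(\varphi)$. Put $z_0=\xi v+u/17$. Lemma~\ref{lem:orders} gives
\[
\nu_{z_0}(\varphi)=\bigl(o(\varphi),\operatorname{mult}_\xi Z(\varphi)\bigr),
\]
and these points do not lie on a line. Some block has a pure factor that is integral at $z_0$, and some block has a mixed one. These are the two forms required in Proposition~\ref{prop:surface}.
\end{proof}

Normalize the signs of the mixed factors so that $\ell_i(v)>0$. The \emph{type} of a block is the multiset of pairs $(\ell_i(v),\,\ell_i(u)\bmod17)$, taken over its mixed factors.

\begin{lemma}\label{lem:type}
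The divisor $Z(\varphi)$ determines the type of $\varphi$.
\end{lemma}
\begin{proof}
Put $\zeta=e^{2\pi i/17}$. The divisor determines the polynomial $\prod(1-\zeta^{\ell_i(u)}X^{\ell_i(v)})$ in $X=e^{2\pi i\xi}$. A sum of at most eight powers of $\zeta$ determines its summands, because every integral relation among $1,\zeta,\dots,\zeta^{16}$ is a multiple of their sum. So the lowest nonconstant term of the polynomial determines the pairs with $\ell_i(v)$ minimal. Divide by the corresponding factors and repeat.
\end{proof}

\section{Constructing canonical forms: specifics}\label{s:specific}

We now prove Theorem~\ref{thm:main}. In each case, the assertion about $p_g$ requires one admissible form. The assertion about general type requires forms as in Corollary~\ref{cor:criterion} or Proposition~\ref{prop:criterion}.

\subsection{Analysis: $\gamma\ge3$}\label{ss:three}
Here every cuspidal block is admissible. Mordell's theorem writes a positive definite integral form as a sum of $j$ nonzero squares with $2\le j\le5$, but does not control $j$. We compensate by using the identities
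\begin{align}
30&=5^2+2^2+1^2=4^2+3^2+2^2+1^2=2\cdot3^2+3\cdot2^2=4^2+3\cdot2^2+2\cdot1^2,\label{eq:30}\\
169&=13^2=12^2+5^2=12^2+4^2+3^2=10^2+8^2+2^2+1^2.\label{eq:169}
\end{align}

If $\delta>30$, write $Q-30Y^2$ as a sum of $j$ nonzero squares. Complete it to a block using the expression in~\eqref{eq:30} with $8-j$ squares. The block is cuspidal by Lemma~\ref{lem:cusp}(1), so $p_g(\calF)>0$.

Now let $\delta>474$. Write $Q-474Y^2$ as a sum of $j$ nonzero squares, and write $169Y^2$ as a sum of $6-j$ nonzero squares by~\eqref{eq:169}. The two expressions
\begin{equation}\label{eq:305}
305=17^2+4^2=16^2+7^2
\end{equation}
complete these six factors to two cuspidal blocks $\varphi,\varphi'$. They satisfy
\[
Z(\varphi)=Z(\varphi'),\qquad o(\varphi)=o(\varphi')+1.
\]
By Corollary~\ref{cor:criterion} and Lemma~\ref{lem:type}, it remains to find a cuspidal block of a different type.

The block $\varphi$ has at most five mixed factors. So there is $b\in\{0,\dots,5\}$ such that $(1,b)$ does not occur in its type. The form $\ell=x+(b-a/\gamma)Y$ has $\ell(v)=1$ and $\ell(u)=b$. The form $Q-173Y^2-\ell^2$ is positive definite, because
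\[
\frac1{2t}+\frac{(b-a/\gamma)^2}{\delta-173}<\frac16+\frac{36}{301}<1 .
\]
Write it as a sum of $j'$ nonzero squares. Add the factors $\ell$ and $2Y$, and $6-j'$ factors from~\eqref{eq:169}. The resulting block is cuspidal by Lemma~\ref{lem:cusp}(1), and its type contains $(1,b)$. This proves Theorem~\ref{thm:main}(2).

\subsection{Analysis: $\gamma\le2$}\label{ss:two}
Now the blocks must be odd under $\rho$. We postpone the cases $t=6$ and $(t,\gamma)=(5,2)$ to \S\ref{ss:special}.

For $t\ne5,6$, put $c=1$ if $t\equiv0,3\bmod4$, and $c=2$ otherwise. Then $t-2c^2$ is positive and congruent to $1$ or $2$ modulo $4$. For $(t,\gamma)=(5,1)$ put $c=1$. In either case we can write
\[
t=2c^2+a_1^2+a_2^2+a_3^2,\qquad a_j\ge0,\quad a_1\text{ odd}.
\]
If some $a_j$ is zero, we arrange that $a_3=0$.

Every block in this subsection consists of the factor $2cx$, pairs $a_jx\pm b_jy$ including one with $j=1$, and pure factors. A pair contributes a function that is even under $\rho$, so the block is odd. It is cuspidal by Lemma~\ref{lem:cusp}(2), and hence admissible.

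\smallskip
\emph{Blocks with three pairs.} Let $k\ge1$ be odd if $d\equiv0,3\bmod4$, and even otherwise. Then $d-2k^2\equiv1,2\bmod4$. If $d-2k^2>130$, Theorem~\ref{thm:squares}(3) gives
\[
d=2k^2+b_1^2+b_2^2+b_3^2,\qquad b_1b_2b_3\ne0 .
\]
Should $d-2k^2$ equal $R_*$, we first replace $k$ by $k+34$; only the class of $k$ modulo $34$ matters below.

If $\gamma=2$, then $t\equiv d\bmod2$, so $\sum a_j^2\equiv\sum b_j^2\bmod4$. We can then order the $b_j$ so that $b_j\equiv a_j\bmod2$. For both values of $\gamma$ we obtain a block $\varphi_{(k)}$ with factors
\[
2cx,\qquad a_jx\pm b_jy\quad(j=1,2,3),\qquad 2ky .
\]
Taking $k\in\{1,2\}$ shows that $p_g(\calF)>0$ for $d\ge139$.

From now on let $d\ge2443=2\cdot34^2+131$. Then we may use $k=1,3,17$ or $k=2,4,34$, according to the required parity. A pair contributes $0$ or $2$ to $o$. So $o(\varphi_{(k)})$ is odd exactly when $17\mid k$, and in particular $o$ is not constant.

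Suppose that $a_1a_2a_3\ne0$. The two smaller values of $k$ give blocks with $o=0$. The sum of $\ell(u)^2$ over the mixed factors of $\varphi_{(k)}$ is $Q(u)-(2k/\gamma)^2$, which takes different values modulo $17$ for these two blocks. So their types differ, and Lemma~\ref{lem:type} and Corollary~\ref{cor:criterion} show that $\calF$ is of general type.

\smallskip
\emph{Blocks with two pairs.} Suppose instead that $a_3=0$. We construct three more blocks, with factors
\[
2cx,\qquad a_1x\pm b_1y,\qquad a_2x\pm b_2y,\qquad r_1Y,\ r_2Y,\ r_3Y .
\]
Here $b_1$ runs through $3,13,19$, while $b_2\ge1$ is the same for all three. We need nonzero integers $r_i$ with
\[
r_1^2+r_2^2+r_3^2=R:=\frac2{\gamma^2}\,(d-b_1^2-b_2^2).
\]
The three values of $b_1^2$ are congruent modulo $32$, so $R\bmod16$ does not depend on $b_1$. Choose $b_2$ as follows.
\begin{itemize}
\item If $\gamma=1$, take $b_2\in\{1,2\}$ with $R\equiv2\bmod4$.
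\item If $\gamma=2$ and $a_2$ is even, then $d$ is odd. The choices $b_2=2,4$ give integers $R$ differing by $6$. Take the one with $R\equiv1,2\bmod4$.
\item If $\gamma=2$ and $a_2$ is odd, then $d$ is even. The choices $b_2=1,3,5,7$ give integers $R_1$, $R_1-4$, $R_1-12$, $R_1-24$. If $4\nmid R_1$, take one of the first two with $R\not\equiv7\bmod8$. If $4\mid R_1$, take the one with $R/4\equiv1\bmod4$.
\end{itemize}
In every case $R>520$, so Theorem~\ref{thm:squares}(3) applies to $R$ or to $R/4$. If the exception $R_*$ occurs, replace $b_2$ by one of $b_2+16$, $b_2+32$, $b_2+48$. This preserves the congruences, and each $b_1$ excludes at most one of the four values.

The divisors $Z$ of these three blocks consist of a common part and the contribution of $a_1x\pm b_1y$. The three contributions are nonzero and have disjoint supports, since $\pm3,\pm13,\pm19$ are distinct modulo $17$. The three divisors are therefore affinely independent, so $Z$ is not an affine function of $o$. Corollary~\ref{cor:criterion} applies to these blocks together with the $\varphi_{(k)}$.

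\subsection{Analysis: the two remaining cases}\label{ss:special}\leavevmode

\smallskip
\emph{The case $t=6$.} We use blocks with factors $2x$, $2x\pm by$ and five pure factors, where $\gamma\mid b$. They are odd under $\rho$.

For $b=\gamma$ and $d\ge139$, such a block exists by Theorem~\ref{thm:squares}(2). It is cuspidal, because if $2x$ and $2x+Y$ are odd then every pure factor is even. So $p_g(\calF)>0$.

Let $d\ge2443$, and put $R=2(d-b^2)/\gamma^2-305$. For one choice of $b\in\{\gamma,2\gamma\}$ we have $R\equiv1,2\bmod4$, and the same then holds for $b+4$. For both values, write $R$ as a sum of three nonzero squares, first adding $68$ to the parameter if $R=R_*$. Complete the block using either side of~\eqref{eq:305}.

We obtain four cuspidal blocks. Changing the side of~\eqref{eq:305} changes $o$ but not $Z$. Changing $b$ to $b+4$ changes the type. So Corollary~\ref{cor:criterion} applies.

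\smallskip
\emph{The case $t=5$, $\gamma=2$.} Here $d\equiv3\bmod4$, and we use sums and differences of blocks. Let $d\ge139$. Choose $k\in\{2,4\}$ such that the odd number $(d-1)/2-k^2$ is not $7$ modulo $8$, and write that number as $r_1^2+r_2^2+r_3^2$. Let $b_1,\dots,b_4$ be the four sums $\pm r_1\pm r_2\pm r_3$ with an even number of minus signs. They are odd, their sum is $0$, and $\sum b_i^2=4\sum r_i^2$. Put
\[
\varphi''=\vt(2x)\,\vt(x+y)\,\vt(x-y)\,\vt(kY)\Bigl(\prod_{i=1}^4\vt(x+b_iy)+\prod_{i=1}^4\vt(-x+b_iy)\Bigr).
\]
This is a sum of two cuspidal blocks, and it is odd under $\rho$. The last factor does not vanish identically on $x=0$. So $\varphi''$ is admissible and $p_g(\calF)>0$.

Let $d\ge2443$. The function
\[
\chi=\vt(3x+y)\,\vt(x-3y)-\vt(3x-y)\,\vt(x+3y)
\]
is odd under $\rho$. Write the odd number $(d-5)/2-290$ as $\sum_{i=1}^4m_i^2$ with all $m_i\ne0$. At least one $m_i$ is even. Since $290=17^2+1^2=13^2+11^2$, the forms
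\[
\varphi=\chi\,\vt(17Y)\,\vt(Y)\prod_i\vt(m_iY),\qquad
\varphi'=\chi\,\vt(13Y)\,\vt(11Y)\prod_i\vt(m_iY)
\]
are differences of cuspidal blocks.

Take $z_0=u/17$, where $x=y=1/34$. There $\chi=-2\vt(1/17)\vt(2/17)\ne0$, so $\varphi$ and $\varphi'$ are admissible. By Lemma~\ref{lem:orders}, $\nu_{z_0}(\varphi)=(i+1,0)$ and $\nu_{z_0}(\varphi')=(i,0)$ for some $i$. The factor $\vt(x-y)$ makes the second coordinate of $\nu_{z_0}(\varphi'')$ positive. Proposition~\ref{prop:criterion} now applies, with the two forms $17Y$ and $x-y$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Fourfolds with a split polarization}\label{ss:four}
We turn to Theorem~\ref{thm:four}, so $t=3$ and $\gamma=1$. Every solution of
\[
2d=2b^2+c_1^2+\dots+c_5^2,\qquad b\ge0,\quad c_i\ge1,
\]
gives an admissible block with factors $2x$, $x\pm by$, $c_1y,\dots,c_5y$. The numbers $8$, $14$, $16$ and all even numbers from $20$ on are sums of five nonzero squares. Taking $b\in\{0,1\}$ shows that $p_g(\calF)>0$ for $d\ge4$, $d\ne6$.

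We denote this block by $\varphi_{A,B}$, where $A=(c_1,c_2,c_3)$ is its \emph{head} and $B=(b;c_4,c_5)$ its \emph{tail}. Their \emph{norms} are $c_1^2+c_2^2+c_3^2$ and $2b^2+c_4^2+c_5^2$. We use the following heads.
\[
\begin{array}{c|l@{\qquad\qquad}c|l}
\text{norm}&\text{heads}&\text{norm}&\text{heads}\\ \hline
27&(5,1,1),\ (3,3,3)&66&(7,4,1),\ (8,1,1),\ (5,5,4)\\
38&(6,1,1),\ (5,3,2)&74&(8,3,1),\ (7,4,3)\\
54&(7,2,1),\ (6,3,3),\ (5,5,2)&90&(8,5,1),\ (7,5,4)
\end{array}
\]

\begin{lemma}\label{lem:four}
The canonical map of $\calF$ is generically finite if both of the following hold:
\begin{enumerate}
\item there is a tail of norm $2d-54$ or $2d-66$;
\item for some norm $m$ in the table, there are two tails of norm $2d-m$ with different values of $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the field generated by the ratios $F_\varphi/F_{\varphi'}$ of lifts of admissible blocks. We show that $K$ has transcendence degree $4$. Order of vanishing in $s$ is a valuation on $K$, and $F_\varphi/F_{\varphi'}$ has residue $\varphi/\varphi'$. It suffices to find three algebraically independent residues and a nonzero element of positive valuation.

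By (1), we have three blocks $\varphi,\varphi',\varphi''$ with a common tail and with heads in the order listed. Their ratios depend only on $(\tau,y)$. Along $y=1/7$, the ratio $\varphi/\varphi''$ vanishes, while $\varphi'/\varphi''$ is finite and nonzero. We use the expansion
\begin{equation}\label{eq:expansion}
\vt(w)=2i\,q^{1/8}\sin(\pi w)\bigl(1-\alpha(w)q+\beta(w)q^3+O(q^6)\bigr),
\end{equation}
where $\alpha(w)=1+2\cos2\pi w$ and $\beta(w)=\alpha(w)+2\cos4\pi w$. The sums $\sum_i\cos(2\pi c_i/7)$ differ for the second and third heads. So the restriction of $\varphi'/\varphi''$ to $y=1/7$ is not constant, and the two ratios are algebraically independent.

Now take two heads $A,A'$ of norm $m$ and two tails $B,B'$ as in (2), with first entries $b\ne b'$. The ratio $\varphi_{A,B}/\varphi_{A,B'}$ depends on $x$, and is our third residue.

Finally, $\varphi_{A,B}\,\varphi_{A',B'}=\varphi_{A,B'}\,\varphi_{A',B}$. Write $\psi=\varphi_2/\varphi$, with $\varphi_2$ as in~\eqref{eq:lift}. The corresponding quotient of four lifts is
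\[
W=1+(\psi_{A,B}+\psi_{A',B'}-\psi_{A,B'}-\psi_{A',B})\,s+O(s^2),
\]
and we must check that $W\ne1$. We have
\[
\varphi_2=8\varphi(2\tau,2z)+\tfrac12\varphi\bigl(\tfrac\tau2,z\bigr)+\tfrac12\varphi\bigl(\tfrac{\tau+1}2,z\bigr).
\]
Let $\sigma_j$ be the $j$th elementary symmetric function of the eight values $\alpha(\ell_i)$. By~\eqref{eq:expansion},
\[
\psi=-\sigma_1+\Bigl(\sum_i\beta(\ell_i)-\sigma_3-\sigma_1^2+8\prod_i2\cos\pi\ell_i\Bigr)q+O(q^2).
\]
Only $\sigma_3$ and $\sigma_1^2$ contribute to the coefficient of $q\,e^{6\pi ix}$, which is
\[
-2\cos(2\pi by)\Bigl(3+\sum_{i=1}^5\alpha(c_iy)\Bigr).
\]
The coefficient of $sq\,e^{6\pi ix}$ in $W$ is therefore
\[
-2\bigl(\cos2\pi by-\cos2\pi b'y\bigr)\Bigl(\sum_{c\in A}\alpha(cy)-\sum_{c\in A'}\alpha(cy)\Bigr)\ne0 .
\]
So $W-1$ is a nonzero element of positive valuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
It remains to verify the two conditions of Lemma~\ref{lem:four} for $d\ge35$. An expression $R=r_1^2+r_2^2+r_3^2$, with $r_i\ge0$ and $r_2\ne r_3$, gives the tail $(r_1;\,r_2+r_3,\,|r_2-r_3|)$ of norm $2R$. If the $r_i$ are distinct, permuting them gives tails with different values of $b$.

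One of $d-27$ and $d-33$ is congruent to $1$ or $2$ modulo $4$. It is positive, so it is a sum of three squares that are not all equal. This gives (1).

For (2) we apply Theorem~\ref{thm:squares}(4). If $d\equiv0,1\bmod4$, consider $d-19$ and $d-27$. The only elements of $E$ that differ by $8$ are $1$ and $9$, and these occur for $d=28$. So for $d\ge35$ one of the two numbers is a sum of three distinct squares.

If $d\equiv2,3\bmod4$ and $d\ge38$, consider $d-33$ and $d-37$. The pairs in $E$ that differ by $4$ are $(2,6)$ and $(18,22)$, so the same argument works unless $d=39$ or $55$. For these we use
\[
39-19=0^2+2^2+4^2,\qquad 55-45=0^2+1^2+3^2 .
\]
The last case is $d=35$, where we take $m=27$ and the tails $(1;5,4)$ and $(3;4,3)$ of norm $43$.
\end{proof}

\end{document}
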